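# Near-Optimal Numerical Composition of Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that approximates the privacy curve of a composition of $k$ arbitrary differentially private algorithms, with error $\eta$ in $\varepsilon$, in time $\tilde O(k+k^{3/4}/\sqrt\eta)$. We also prove that every algorithm must evaluate the given curves $\Omega(k+k^{3/4}/\sqrt\eta)$ times. Here $\tilde O$ hides factors polynomial in the total privacy loss and in the logarithms of $k$ and the inverse errors. The previous bounds were $\tilde O(k^{1.5}/\eta)$, by Gopi, Lee and Wutschitz, and $\tilde O(k/\eta)$ for a restricted class, by Ghazi, Kamath, Kumar and Manurangsi. If only $b$ of the algorithms are distinct, $k$ can be replaced by $b$. Randomness is necessary, since deterministic algorithms need $\Omega(k/\sqrt\eta)$ evaluations.

## 1 Introduction

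Differential privacy (DP) [DMNS06] limits what the output of an algorithm reveals about any one user.

**Definition 1.1.** An algorithm $M$ has *privacy curve* $\delta(\cdot)$ if $\Pr[M(D)\in S]\le e^\varepsilon\Pr[M(D')\in S]+\delta(\varepsilon)$ for all $\varepsilon$, all neighboring databases $D,D'$ and all events $S$.

When $k$ algorithms run on the same data, we need the curve of their composition. Exact computation is #P-complete [MV16], so one allows additive errors $\eta$ in $\varepsilon$ and $\zeta$ in $\delta$. Numerical accountants do this by convolving discretized privacy loss distributions [MM18], usually with the Fast Fourier Transform (FFT) [KJH20].

Gopi, Lee and Wutschitz [GLW21, Theorem 5.5] showed that, up to logarithmic factors, time
$$b\sqrt k\,L/\eta$$
suffices. Here $b$ is the number of distinct algorithms and $L$ bounds the total privacy loss. Ghazi, Kamath, Kumar and Manurangsi [GKKM22] obtained $\mathrm{polylog}(k)/\eta$ for self-composition and $\tilde O(k/\eta)$ for distinct algorithms. Their bounds require short sub-compositions to have correspondingly small privacy loss.

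**Connect-the-dots.** Doroshenko et al. [DGKKM22] discretize by rounding likelihood ratios without bias. Feldman and Shenfeld [FS26] combine this with a multiscale FFT to analyze random allocation. They prove a running time nearly linear in $1/\eta$, and their experiments suggest $1/\sqrt\eta$.

**Other accountants.** Characteristic functions give fast accounting when they have closed forms [ZDW22]. Monte Carlo accounting [WMW+23] samples the total privacy loss and converges at the usual square-root rate in the number of samples.

### 1.1 Our Contributions

We determine the joint dependence on the number of algorithms and the accuracy.

**Theorem 1.2** (Informal version of Theorem 5.5). *Suppose we can evaluate the privacy curves of $k$ DP algorithms, $b$ of them distinct. The whole privacy curve of their adaptive composition can be approximated in randomized time*
$$\left(b+\frac{b^{3/4}}{\sqrt\eta}\right)\cdot\mathrm{poly}\left(L,\log\frac{k}{\eta\zeta}\right).$$

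**Theorem 1.3** (Informal version of Theorem 6.1). *Even for pure DP algorithms and $L=O(\log(1/\zeta))$, randomized algorithms need $\Omega(b+b^{3/4}/\sqrt\eta)$ evaluations, and deterministic algorithms need $\Omega(b/\sqrt\eta)$.*

For $b=k$, the term $k^{3/4}/\sqrt\eta$ is the square root of the bound in [GLW21]. At $\eta=1/k$, for example, the earlier bounds are $k^{2.5}$ and $k^2$. No deterministic method can beat $k^{1.5}$ there, and the true complexity is $\tilde\Theta(k^{1.25})$.

Theorem 1.2 makes no assumption on the curves beyond that of [GLW21]. It differs from their theorem in three respects.

- It can fail. The failure probability can be made smaller than $\zeta$ within the same time bound.
- It evaluates privacy curves, for which the CDFs of the two privacy loss random variables suffice. Their algorithm uses one of these CDFs and a truncated mean. Both CDFs are explicit in all their examples, including DP-SGD.
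- It is polynomial in $L$, where theirs is linear. So it is optimal up to logarithms when $L$ is polylogarithmic. We do not determine the best exponent of $L$, and Remark 6.2 gives an obstacle to linear dependence.

As a complement, Appendix C removes the factor $\sqrt k$ from their bound with none of these three differences.

**Our Techniques.** We add the privacy losses along a binary tree. Each partial sum is replaced by a *sketch*, a small random distribution whose expectation is the true one. A sketch with $n$ atoms has relative error about $n^{-2}$. If $K$ sketches have equal influence, their errors cancel to $n^{-2}K^{-1/2}$. Setting this equal to $\eta$ gives $Kn=K^{3/4}/\sqrt\eta$. Cancellation in a merge tree is familiar from quantile summaries [KLL16].

There are two difficulties. First, influences are unequal, and different summands dominate different parts of the tail. We postpone the summands with extreme quantiles, and show that their presence makes every other summand's influence small everywhere (Lemma 5.2). Second, a convolution of two sketches has $n^2$ atoms. We sketch it in time $\tilde O(n)$, keeping the result nonnegative and exactly unbiased (Lemma A.4).

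## 2 DP Preliminaries

The privacy curve of distributions $P,Q$ is $\delta(\varepsilon)=\sup_S Q(S)-e^\varepsilon P(S)$. Its *privacy loss random variables* (PRVs) $X,Y$ are $\log(dQ/dP)$ under $P$ and under $Q$. Every real random variable with $\mathbb Ee^{-Y}\le1$ is the PRV $Y$ of some curve. For any random variable $Y$, write $\delta_Y(\varepsilon)=\mathbb E(1-e^{\varepsilon-Y})_+$. Then
$$\delta(\varepsilon)=\delta_Y(\varepsilon)=\Pr[Y>\varepsilon]-e^\varepsilon\Pr[X>\varepsilon]=1-\mathbb E\min(e^X,e^\varepsilon).\tag{1}$$
An adaptive composition has the curve whose PRVs are the sums of the independent individual PRVs [DRS19; GLW21, Section 3].

**The problem.** We are given oracles for curves $\delta_1,\dots,\delta_b$, multiplicities $k_i\ge1$ with sum $k$, and $\eta,\zeta\in(0,1/2]$. Let $\delta$ be the composed curve. As in [GLW21], we are also given $L\ge1$ with
$$\sum_ik_i\delta_i(L)\le\zeta/8,\qquad \delta(L)\le\zeta/4.\tag{2}$$
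We must output a finitely supported $\tilde Y$ such that
$$\delta_{\tilde Y}(\varepsilon+\eta)-\zeta\le\delta(\varepsilon)\le\delta_{\tilde Y}(\varepsilon-\eta)+\zeta\quad\text{for all }\varepsilon\in\mathbb R.\tag{3}$$

**Conventions.** For a large absolute constant $C_0$, set
$$\ell=\left\lceil L+\log\frac{C_0k}{\eta\zeta}\right\rceil,\qquad \xi=e^{-10\ell},\qquad g=\frac1{\lceil 2k/\eta\rceil}.$$
The *grid* is $g\mathbb Z$, and $\tilde O$ hides a factor $\ell^{O(1)}$. Oracle calls, elementary real operations and uniform random numbers have unit cost. Like [GLW21], we do not analyze floating point errors.

"With high probability" (whp) means with probability $1-e^{-C\ell}$, for a constant $C$ of our choice. Some subroutines in Appendix A succeed only whp. We analyze an ideal run in which a failed call returns a correct answer for free. There are $e^{O(\ell)}$ calls, so the real and ideal runs agree whp.

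## 3 Sketches of Privacy Loss Random Variables

We work with the PRV $X$, and identify random variables with their laws. For a finitely supported measure $\mu$ of mass $|\mu|$, define
$$H_\mu(x)=\int(e^z-e^x)_+\,d\mu(z),\qquad F_\mu(x)=\int(1-e^{z-x})_+\,d\mu(z).$$
They are related by
$$H_\mu(x)=\int e^z\,d\mu-e^x|\mu|+e^xF_\mu(x).\tag{4}$$
For independent $W,Z$, we have $F_{W+Z}(x)=\mathbb EF_W(x-Z)$.

To control the width of a distribution, we use
$$\Phi(W)=\log\mathbb Ee^W+\ell\log\mathbb Ee^{-W/\ell}.$$
This is shift invariant and additive over independent sums. By Jensen's inequality, $\Phi(W)\ge\log\mathbb Ee^W-\mathbb EW\ge0$.

The next lemma, proved in Appendix B, moves the problem to the grid. The variables in it are never listed explicitly.

**Lemma 3.1.** *There are grid variables $W_i\in[-\ell,\ell]$ with the following properties. Let $S$ be the sum of $k_i$ independent copies of each $W_i$, and let $A=\mathbb Ee^S$.*

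*(a) For an interval $I$, both $\Pr[W_i\in I]$ and $\mathbb E[e^{W_i};W_i\in I]$ are computable with $O(1)$ oracle calls.*

*(b) $|A-1|\le\zeta/8$, and $H_S(x+\eta/2)-\zeta/8\le\delta(x)\le H_S(x)+\zeta/8$ for all $x$.*

*(c) $\Phi(S)=O(\ell^2)$.*

**Definition 3.2** (Sketch). A *sketch* of $\mu$ is a random nonnegative measure $\tilde\mu$ such that $\mathbb E\tilde\mu=\mu$ and, always, $|\tilde\mu|=|\mu|$ and $\int e^zd\tilde\mu=\int e^zd\mu$. Its *error* is the function $F_{\tilde\mu}-F_\mu$.

**Lemma 3.3.** *(a) Sums of sketches, convolutions of independent sketches, and sketches of sketches are sketches.*

*(b) If $\mu$ is supported on $[s,t]$, the error vanishes outside $(s,t)$ and is at most $|\mu|\min(1,t-s)$ in absolute value.*

*(c) If $|\mu|=1$, then $\mathbb E\Phi(\tilde\mu)\le\Phi(\mu)$.*

*Proof.* Part (a) is linearity, and (c) is Jensen's inequality. For (b), a sketch stays within the support of $\mu$. So both functions are $0$ for $x\le s$, and both equal $|\mu|-e^{-x}\int e^zd\mu$ for $x\ge t$. In between, both lie in $[0,|\mu|\min(1,t-s)]$. ∎

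We sketch two kinds of grid variables in $[-k\ell,k\ell]$, which we call *items*.

- A *simple item* is one for which the quantities in Lemma 3.1(a) are computable in time $\tilde O(1)$. An explicit list with prefix sums qualifies. Its *center* $c$ is its smallest median. We set $N=0$.
- A *pair* is the sum of two independent variables, given as lists with $N$ atoms in total. Its center $c$ is the sum of their smallest medians.

In both cases, $\Pr[W\le c]\ge1/4$ and $\Pr[W\ge c]\ge1/4$.

**Definition 3.4** (Boxes). Let $I_y=[0,y)$ for $y>0$, and $I_y=[y,0)$ for $y<0$. The *box* $(y,p)$ of an item $W$ is the function $p|y|\,\mathbf 1\{x-c\in I_y\}$. It is *certified* if $\Pr[(W-c)/y\ge1]\ge p$.

Let $J=\lceil\log_2(2/\xi^2)\rceil$. For each $2\le j\le J$ and each sign of $y$, take the longest certified box $(y,2^{-j})$, if there is one. The *envelope* $\kappa_W$ is the sum of these boxes.

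Every certified box with $p\ge\xi^2/2$ is at most $4\kappa_W$. Binary search finds the envelope in time $\tilde O(N+1)$. The following theorem is proved in Appendix A.

**Theorem 3.5.** *Let $W$ be an item and $1\le n\le e^{O(\ell)}$. In expected time $\tilde O(N+n+\Phi(W))$, one can sample a sketch of $W$ with $\tilde O(n+\Phi(W))$ atoms. Its error at every $x$ is always at most $\kappa_W(x)/n^2+4\xi$ in absolute value.*

## 4 Numerical composition of privacy curves

The main algorithm handles the multiplicities one binary digit at a time. Below, $C_1$ and $C_2$ are large constants.

> **Algorithm 1: ComposeCurves**
>
> 1. Set $\rho=\eta/(C_1\ell^5)$, $d=\lfloor\log_2k\rfloor$ and $Z_{d+1}=0$.
> 2. For $j=d,\dots,0$, form a list of two copies of $Z_{j+1}$ and every $W_i$ for which bit $j$ of $k_i$ is $1$. Let $Z_j$ be the output of SketchSum on this list.
> 3. Return $\tilde Y$, where $\Pr[\tilde Y=z]=e^z\Pr[Z_0=z]/A$.

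> **Algorithm 2: SketchSum** (input: a list of simple items, and $\rho$)
>
> 1. Set $n_0=C_2\ell^5/\sqrt\rho$.
> 2. While some item is unsketched, perform the following *round*.
>    - Let $K$ be the number of unsketched items, and let $R=\lfloor K/(4J)\rfloor$.
>    - If $R\ge500\ell$, *freeze* exactly $\lfloor K/2\rfloor$ of them for this round. For each $j$ and each sign, include the $R$ items whose corresponding envelope boxes are longest. Missing boxes have length zero.
>    - Replace the other unsketched items, one at a time, using Theorem 3.5 with $n=\lceil n_0K^{-1/4}\rceil$ and fresh randomness.
> 3. If there is only one sketch, return it. Otherwise group the sketches into pairs, adding the constant $0$ if needed. Go to step 2 with these pairs as the unsketched items.

## 5 Error analysis

We measure errors against the unnormalized Stein kernel $\tau_W(x)=\mathrm{Cov}(W,\mathbf 1\{W>x\})$. If $W'$ is an independent copy of $W$, then
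$$\begin{aligned}\tau_W(x)&=\mathbb E\big[(W'-W)\mathbf 1\{W\le x<W'\}\big]\\&=\Pr[W\le x]\,\mathbb E(W-x)_++\Pr[W>x]\,\mathbb E(x-W)_+.\end{aligned}\tag{5}$$
Part (a) below is the classical identity behind zero biasing [GR97].

**Lemma 5.1.** *Let $V=\sum_vV_v$ be an independent sum, and let $V_{-v}=V-V_v$.*

*(a) $\tau_V(x)=\sum_v\mathbb E\,\tau_{V_v}(x-V_{-v})$.*

*(b) If $V_v$ is an item with center $c$, then $\tau_{V_{-v}+c}\le16\tau_V$.*

*(c) Every certified box of an item $W$ is at most $4\tau_W$.*

*Proof.* For (a), expand the covariance and condition on $V_{-v}$ in the $v$-th term. For (b), restrict the first expectation in (5) to the event $V_v\le c\le V_v'$, which has probability at least $1/16$. For (c) with $y>0$, restrict it to $W\le c$ and $W'\ge c+y$. The case $y<0$ is symmetric. ∎

The next lemma explains the freezing rule. A box shared by $R$ summands has influence $O(1/R)$, even far into the tails.

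**Lemma 5.2.** *Let $Z$ be an independent sum, $R$ of whose summands are items for which $(y,p)$ is certified. Then for all $x$,*
$$p|y|\Pr[x-Z\in I_y]\le\frac8R\,\tau_Z(x)+|y|e^{-R/32}.$$

*Proof.* Write $V_u$ for the summands and $V_u'$ for independent copies. By Lemma 5.1(a),
$$\tau_Z(x)=\sum_u\mathbb E\big[(V_u'-V_u)\mathbf 1\{Z\le x<Z-V_u+V'_u\}\big].$$
Let $y>0$, and let $\mathcal A$ be the event $Z\le x<Z+y$. Suppose $\mathcal A$ holds, $V_u\le c_u$ and $V_u'\ge c_u+y$, where $c_u$ is the center. Then the $u$-th integrand is at least $y$.

Hence $\tau_Z(x)\ge py\,\mathbb E[M;\mathcal A]$, where $M$ counts those of the $R$ items with $V_u\le c_u$. Since $\mathbb EM\ge R/4$, Chernoff's bound gives $\Pr[M<R/8]\le e^{-R/32}$. The claim follows. For $y<0$, exchange $V_u$ with $V_u'$ and count the items with $V_u\ge c_u$. ∎

**Lemma 5.3.** *Let SketchSum receive $K_0\le k+2$ simple items, whose independent sum $V$ lies in $[-k\ell,k\ell]$. Its output $Z$ is a sketch of $V$. With probability at least $1-1/(50\ell)$,*
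$$|F_Z(x)-F_V(x)|\le\rho\,\tau_V(x)+e^{-8\ell}\quad\text{at all grid points }x.\tag{6}$$
*The expected time is $\tilde O(K_0+K_0^{3/4}\rho^{-1/2}+\Phi(V))$. The expected output size is $\tilde O(\rho^{-1/2}+\Phi(V))$.*

*Proof.* Let $S_t$ be the independent sum of the current items after $t$ replacements. Its law is a martingale that starts at $V$ and ends at $Z$, and $Z$ is a sketch of $V$. There are $O(K_0)$ steps and $O(\ell^2)$ rounds. The value of $K$ at each step is deterministic.

*One step.* Suppose the next item to be replaced is $W$, with center $c$. Let $S^-$ be the sum of the other items. Then
$$|F_{S_{t+1}}(x)-F_{S_t}(x)|\le n^{-2}\,\mathbb E\kappa_W(x-S^-)+4\xi.$$

If $R\ge500\ell$, each box of $\kappa_W$ is certified for $R$ frozen items. Apply Lemma 5.2 to $S^-+c$, and then Lemma 5.1(b). As there are at most $2J$ boxes, each with $|y|\le2k\ell$,
$$\mathbb E\kappa_W(x-S^-)\le(256J/R)\,\tau_{S_t}(x)+\xi.$$
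Otherwise $K=O(\ell^2)$, and Lemma 5.1(a) and (c) bound this expectation by $8J\tau_{S_t}(x)$. Since $n^2\ge n_0^2/\sqrt K$, both cases give
$$|F_{S_{t+1}}(x)-F_{S_t}(x)|\le\frac{O(\ell^3)}{n_0^2\sqrt K}\,\tau_{S_t}(x)+5\xi.\tag{7}$$

*Controlling the kernel.* By Lemma 3.3(b), only grid points with $|x|\le k\ell$ matter. Let $f_t(x)$ be any of the four factors in the second line of (5), taken for $S_t$. It is a nonnegative martingale in $t$, and it is monotone in $x$.

Split the grid points into $O(\ell)$ intervals on which $f_0+\xi$ varies by a factor of at most $2$. In each interval, apply Doob's maximal inequality at the end where $f_t$ is largest. With probability at least $1-1/(100\ell)$, all four factors satisfy $f_t(x)\le O(\ell^2)(f_0(x)+\xi)$ for all $t$ and $x$. On this event,
$$\tau_{S_t}(x)\le O(\ell^4)\,(\tau_V(x)+k\ell\xi)\quad\text{for all }t,x.\tag{8}$$

*Cancellation.* Stop the martingale at the first $t$ that violates (8). The squares of the coefficients in (7) sum to $O(\ell^6/n_0^4)$ in each round. Apply Azuma's inequality and take a union bound over the $e^{O(\ell)}$ grid points. Whp the stopped martingale moves by at most
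$$O(\ell^9/n_0^2)\,\tau_V(x)+O(k\ell\xi)$$
at every such point. This proves (6).

*Cost.* In each pass through step 2, the values of $n$ sum to $O(K_0+K_0^{3/4}n_0)$. The values of $\Phi$ have expected sum at most $\Phi(V)$, by Lemma 3.3(c). Each sketch enters just one pair, and there are $O(\ell)$ passes. Theorem 3.5 now gives both bounds. ∎

We next convert errors in $\delta$ into errors in $\varepsilon$.

**Lemma 5.4.** *Let $T(x)=\Pr[G>x]$ and $0<26a\ell\le1$. Suppose that $|H_{G'}(x)-H_G(x)|\le e^x(aT(x)+2e^{-8\ell})$ for all $x$. Then for $x\le\ell$,*
$$H_G(x+26a\ell)-e^{-6\ell}\le H_{G'}(x)\le H_G(x-26a\ell)+e^{-6\ell}.$$

*Proof.* We have $H_G(s)-H_G(t)=\int_s^te^zT(z)\,dz$. In particular $H_G(x-2a)-H_G(x)\ge ae^xT(x)$, which gives the upper bound.

For the lower bound, put $x_i=x+2ai$. Some $0\le i\le12\ell$ satisfies $T(x_i)\le2T(x_{i+1})+e^{-8\ell}$. Indeed, if all $i<12\ell$ fail, then $T(x_{12\ell})\le2^{-12\ell}\le e^{-8\ell}$. For this $i$,
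$$H_G(x_i)-H_G(x_{i+1})\ge2ae^{x_i}T(x_{i+1})\ge ae^{x_i}\big(T(x_i)-e^{-8\ell}\big).$$
Therefore $H_{G'}(x)\ge H_{G'}(x_i)\ge H_G(x_{i+1})-3e^{1-7\ell}$. Finally, $x_{i+1}\le x+26a\ell$. ∎

**Theorem 5.5.** *Assume (2). With probability at least $2/3$, ComposeCurves stops within time*
$$\big(b+b^{3/4}\eta^{-1/2}\big)\,\ell^{O(1)}$$
*and returns a variable $\tilde Y$ with $\eta^{-1/2}\ell^{O(1)}$ atoms that satisfies (3).*

*Proof.* Let $V_j$ be the exact sum of the list at stage $j$. Let $G_j$ be the independent sum of $2^j$ copies of $Z_j$ and $(k_i\bmod2^j)$ copies of each $W_i$. Then $G_{d+1}=S$ and $G_0=Z_0$. We obtain $G_j$ from $G_{j+1}$ by replacing $2^j$ copies of $V_j$ by $Z_j$.

By Lemma 3.3(c), $\Phi(G_j)$ is a nonnegative supermartingale as $j$ decreases. So with probability at least $19/20$, all its values are at most $20\Phi(S)=O(\ell^2)$. There are at most $2\ell$ stages, so (6) holds at all of them with probability at least $24/25$. Assume both events.

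Make the replacements one copy at a time. Let $G$ be an intermediate sum that still has $m$ copies of $V_j$, and let $G'$ be the next one. By (6) and Lemma 5.1(a), at grid points,
$$|F_{G'}(x)-F_G(x)|\le\frac\rho m\,\tau_G(x)+e^{-8\ell}.$$
We have $\mathbb Ee^G=A$, and $\Phi(G)$ lies between $\Phi(G_j)$ and $\Phi(G_{j+1})$. Hence $-\mathbb EG\le O(\ell^2)$ and $\mathbb E(G-10\ell)_+\le2\xi$. It follows that
$$\tau_G(x)=\mathbb E[G-\mathbb EG;\,G>x]\le O(\ell^2)\Pr[G>x]+2\xi.$$
Thus $|F_{G'}(x)-F_G(x)|\le a\Pr[G>x]+2e^{-8\ell}$ with $a=O(\ell^2\rho/m)$. This extends to all real $x$, because on each grid interval $[x,x+g)$ the difference is affine in $e^{-x}$ and the nonincreasing tail is constant.

By (4), Lemma 5.4 applies to every replacement. The shifts sum to $O(\ell^5\rho)\le\eta/2$. There are at most $2k$ replacements, so the additive errors sum to at most $\zeta/8$. For $x\le L+1$ we obtain
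$$H_S(x+\eta/2)-\zeta/8\le H_{Z_0}(x)\le H_S(x-\eta/2)+\zeta/8.$$
Also $\delta_{\tilde Y}=H_{Z_0}/A$ is within $\zeta/8$ of $H_{Z_0}$. Lemma 3.1(b) now gives (3) for $\varepsilon\le L$, with $3\zeta/8$ in place of $\zeta$. For $\varepsilon>L$, use monotonicity and $\delta(L)\le\zeta/4$.

Finally, $\mathbb E\Phi(V_j)\le\Phi(S)$, so Lemma 5.3 gives the time and size bounds in expectation. Each holds within a factor $10$ with probability at least $9/10$. The failure probabilities, including those of the subroutines, sum to less than $1/3$. ∎

**Remark 5.6.** Run the algorithm $O(\log(1/\beta))$ times, discard runs that exceed the time bound, and take the pointwise median of the curves. The median satisfies (3) with probability at least $1-\beta$.

## 6 Lower bounds

In this section a *query* returns one value of $\delta_i$, one value of the CDF of $X_i$ or $Y_i$, or the mean of $Y_i$. We embed many averaging problems in one curve, as in lower bounds for parametric integration [HS99].

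**Theorem 6.1.** *Let $0<\zeta\le\eta\le\eta_0$, where $\eta_0$ is a small absolute constant. Let $k=b$ and $L=3\lceil\log_2(4/\zeta)\rceil$. Achieving (3) with probability $2/3$ requires $\Omega(b+b^{3/4}\eta^{-1/2})$ queries in the worst case. Achieving it deterministically requires $\Omega(b\eta^{-1/2})$. Both bounds hold for $(3,0)$-DP inputs satisfying (2).*

*Proof.* The algorithm must distinguish $b$ trivial curves from the same list with one curve replaced by randomized response with parameter $1$. Finding that curve takes $\Omega(b)$ queries. This also covers the cases in which the value of $n$ chosen below is zero.

*The instances.* Let $n\ge1$ and $w=1/(4n)$. Let $\pi_1$ be uniform on $\{0,w\}$. Let $\pi_0$ be the point mass at $z_0$, where $e^{-z_0}=(1+e^{-w})/2$. The two laws have the same $e^{-z}$-moment, and $0<z_0\le w/2$. Also
$$\delta_{\pi_1}(z_0)-\delta_{\pi_0}(z_0)=\tfrac12(1-e^{z_0-w})\ge w/8.$$

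Given $\sigma\in\{0,1\}^{b\times n}$, let $\nu_i$ be the uniform mixture of the following $2n$ laws on $[2,3]$. For each $0\le j<n$, take $\pi_{\sigma_{ij}}$ shifted by $2+4jw$, and $\pi_{1-\sigma_{ij}}$ shifted by $2+(4j+2)w$.

Let $B_i$ be drawn from $\nu_i$ with probability $q=1/(2b)$, and be $0$ otherwise. Put $Y_i=B_i-t$, where $e^{-t}=\mathbb Ee^{-B_i}$. Then $t\ge0$, $\mathbb Ee^{-Y_i}=1$ and $|Y_i|\le3$. So $Y_i$ is the PRV of a $(3,0)$-DP pair. At least $m$ of the $B_i$ are nonzero with probability at most $2^{-m}$, which gives (2).

Neither $t$ nor $\mathbb EY_i$ depends on $\sigma$. Every other query depends on at most one bit of $\sigma$, since a component lying wholly on one side of the query point contributes only through its mass and its $e^{-z}$-moment.

*Decoding.* For $x_j=2+4jw+z_0$, consider
$$\delta(x_j-bt)=\mathbb E\big(1-e^{x_j-\sum_iB_i}\big)_+.$$
Outcomes with no nonzero $B_i$ contribute $0$. Outcomes with two or more have $\sum_iB_i\ge4>x_j$, so their contribution does not depend on $\sigma$. The outcomes with exactly one give
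$$\delta(x_j-bt)=c_j+\lambda\sum_i\sigma_{ij},\qquad\lambda\ge q(1-q)^{b-1}\cdot\frac1{2n}\cdot\frac w8\ge\frac1{256\,bn^2},$$
where $c_j$ and $\lambda$ are known. Privacy curves are $1$-Lipschitz, so (3) determines $\delta$ within $2\eta$. It therefore determines every column sum of $\sigma$ within $512\eta bn^2$.

*Counting queries.* After at most $bn/2$ queries, some column has at least $b/2$ unread bits.

For deterministic algorithms, take $n=\lfloor c\eta^{-1/2}\rfloor$ with $c$ small, so that the allowed error is at most $b/8$. Setting the unread bits all to $0$ or all to $1$ defeats the algorithm.

For randomized algorithms, take $n=\lfloor c\eta^{-1/2}b^{-1/4}\rfloor$, so that the allowed error is at most $\sqrt b/20$. Let $\sigma$ be uniform. Given the bits read, each value of that column's sum has probability at most $\min(1/2,\sqrt{2/b})$. At most $1+\sqrt b/10$ values are consistent with the output. So the success probability is at most $1/2+\sqrt2/10<2/3$. ∎

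**Remark 6.2** (Dependence on $L$). A running time of $L\eta^{-1/2}$ times logarithms, even for $k=2$, would compute the $(\max,+)$-convolution of $a,a'\in\{0,\dots,n-1\}^n$ in time $n^{3/2}\,\mathrm{polylog}\,n$. We know of no such algorithm, and truly subquadratic time was reached only recently [AV26].

To see this, let $C=\lceil10\log n\rceil$. Let $Y_1$ and $Y_2$ be uniform on $\{Ci+a_i/n\}_{0\le i<n}$ and $\{Cj+a'_j/n\}_{0\le j<n}$, so that $L=O(n\log n)$. Let $z_s$ be the largest value of $Y_1+Y_2$ with $i+j=s$. For $|x-Cs|\le3$, the difference $\delta(x)-\Pr[i+j>s]$ is $O(n^{-10})$ if $x\ge z_s$, and $\Omega(n^{-3})$ if $x\le z_s-1/(4n)$. With $\eta=1/(4n)$ and $\zeta=n^{-4}$, binary search on the output recovers every $z_s$.

## A Constructing Sketches

All sizes in this appendix are $e^{O(\ell)}$. We write $u=e^z$.

### A.1 Three tools

The first tool is the two-point decomposition familiar from Skorokhod embedding.

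**Lemma A.1.** *Let $\bar u$ be the mean of $u$ under $\mu/|\mu|$. Let $Q\ge0$ be a random measure with $\mathbb EQ=\mu$ and $|Q|=|\mu|$. Independently of $Q$, draw $z_\pm$ with laws proportional to $(u-\bar u)_\pm\,\mu$.*

*Split each atom of $Q$ with $u\ne\bar u$ between its own position and the point $z_\pm$ on the other side of $\bar u$, so that its mean becomes $\bar u$. The result is a sketch of $\mu$, and $\int|u-\bar u|$ at most doubles. (If $\mu$ is a single atom, nothing is done.)*

*Proof.* Put $d(z)=|e^z-\bar u|$. An atom $z$ with partner $z'$ keeps the fraction $d(z')/(d(z)+d(z'))$ of its mass. Its mean deviation becomes $2d(z)d(z')/(d(z)+d(z'))\le2d(z)$.

The two laws have the same normalizer $c=\int(u-\bar u)_\pm d\mu$. If $e^z>\bar u$, the expected final mass at $z$ is
$$\sum_{z':\,e^{z'}<\bar u}\left(\mu(z)\frac{d(z')\mu(z')}c+\mu(z')\frac{d(z)\mu(z)}c\right)\frac{d(z')}{d(z)+d(z')}=\mu(z).$$
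The other side is symmetric. ∎

Taking $Q$ to be a single random atom gives a *two-atom sketch*. For a simple item restricted to an interval, binary search samples it in time $\tilde O(1)$.

The second tool combines exponential scaling, as in [JW18], with witness isolation [Sei95].

**Lemma A.2.** *Let $(w_{si})$ be a nonnegative $n\times N$ matrix whose entries are computable in time $\tilde O(1)$. Suppose $(w_{si}^2)$ can be multiplied by a vector in time $\tilde O(n+N)$. Then in time $\tilde O(n+N)$ we can, whp, draw for each nonzero row $s$ an index $i$ with probability proportional to $w_{si}$. Draws for different rows may be dependent.*

*Proof.* Draw independent standard exponentials $E_i$. Fix a row with sum $w$, and put $t_i=w_{si}/E_i$. The index attaining $t_*=\max_it_i$ has the required law, so it suffices to find this winner.

The ratio $w/t_*$ is a standard exponential, so $w=O(\ell t_*)$ whp. Moreover,
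$$\mathbb E\sum_i\min(t_i,w)\le\sum_iw_{si}\Big(1+\log\frac w{w_{si}}\Big)\le w(1+\log N).$$
By Chernoff's bound, the sum on the left is $O(\ell w)$ whp. Hence $\sum_it_i=O(\ell\max(w,t_*))=O(\ell^2t_*)$, and $\sum_it_i^2=O(\ell^2t_*^2)$.

Keep each index with probability $c/\ell^2$, for a small constant $c$. With probability $\Omega(\ell^{-2})$, the winner is kept and carries more than half of the kept sum of $t_i^2$. We can then read each bit of its index by comparing the kept sums for the two values of that bit. This takes $O(\ell)$ matrix-vector products for all rows together. Repeat $O(\ell^3)$ times and retain each row's best candidate. ∎

The third tool uses hashing compatible with convolution [CM05, Pag13], followed by randomized telescoping [RG15].

**Lemma A.3.** *Let $B,B'$ be independent integer variables in $[0,e^{O(\ell)}]$, with $N$ atoms in total. Given $n$ integer thresholds $t$, we can compute unbiased estimates of all the values $\Pr[B+B'<t]$, each within $\theta$, in expected time $\tilde O(N+n+1/\theta)$.*

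*Proof.* First consider an entry of the convolution of two nonnegative vectors of mass at most $1$. Reduce the indices modulo a random prime in $[q,2q]$ and use the FFT. This overestimates the entry. The expected excess is $\tilde O(1/q)$, since a nonzero difference of indices has $O(\ell)$ prime factors. With $q=\tilde O(1/\theta)$, the minimum over $O(\ell)$ trials is within $\theta$ whp.

Next write $B=2B_1+a$ and $B'=2B_1'+a'$ with $a,a'\in\{0,1\}$. The event $B+B'<t$ is the event $B_1+B_1'<\lceil(t-a-a')/2\rceil$. This threshold is $\lceil t/2\rceil$ or one less. So $\Pr[B+B'<t]$ equals $\Pr[B_1+B_1'<\lceil t/2\rceil]$ minus at most three convolution entries. After $O(\ell)$ such steps both variables are zero. Rescaling $\theta$, we obtain possibly biased estimates in the stated time.

To remove the bias, put $I=\lceil\log_22n\rceil$. For $0\le i<I$, let $f_i$ be a vector of estimates with accuracy $2^{-i}\theta/(1+3I)$. Let $f_I$ be the exact vector, which costs $\tilde O(Nn)$. With independent $\chi_i\sim\mathrm{Bernoulli}(2^{-i})$, return
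$$f_0+\sum_{i=1}^I2^i\chi_i(f_i-f_{i-1}).$$
This has mean $f_I$ and error at most $\theta$. Computing only the vectors that are used gives the expected time bound. ∎

### A.2 Sketching a convolution

**Lemma A.4.** *Let $\alpha,\beta$ be probability measures on the grid, with $N$ atoms in total, each supported in an interval of length $r>0$. For an integer $n\ge r$, a sketch of $\alpha*\beta$ with $O(n)$ atoms and error always $O(r/n^2)$ can be sampled in expected time $\tilde O(N+n)$.*

*Proof.* Translate both supports into $[0,r]$, and put $h=r/n\le1$. Let $\alpha_a,\beta_a$ be the restrictions to the cell $[ah,(a+1)h)$. Split the convolution into *pieces*
$$\gamma_s=\sum_a\alpha_a*\beta_{s-a},\qquad0\le s\le2n.$$
The FFT gives their masses $m_s$ and their $u$-means $\bar u_s$. Discard empty pieces. Since $\gamma_s$ is supported on $[sh,(s+2)h)$, it suffices by Lemma 3.3(b) to sketch each piece with error $O(h/n)$. These sketches need not be independent.

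*Step 1: sampling from all pieces.* For an atom $z$ of $\alpha$ in cell $a$, put $\omega_{sz}=\alpha(z)|\beta_{s-a}|$. Apply Lemma A.2 to these weights, using the FFT for matrix-vector products, and then draw from $\beta_{s-a}$. This gives a sample from each $\gamma_s/m_s$.

We also need the points $z_\pm$ of Lemma A.1 for each piece. Let $V=e^{z'}$, with $z'$ drawn from the normalized $\beta_{s-a}$. Put $v=\mathbb EV$, $\sigma=\mathbb E|V-v|$, and
$$w_{sz}=\omega_{sz}\sqrt{(e^zv-\bar u_s)^2+e^{2z}\sigma^2}.$$
The quantity $D=\mathbb E|e^zV-\bar u_s|$ satisfies
$$\max\big(|e^zv-\bar u_s|,\ e^z\sigma/2\big)\le D\le|e^zv-\bar u_s|+e^z\sigma.$$
Hence $w_{sz}/3\le\omega_{sz}D\le2w_{sz}$.

The square $w_{sz}^2$ is a sum of $O(1)$ products of a function of $z$, a function of $s-a$ and a function of $s$. So Lemma A.2 applies again. Accept the drawn $z$ with probability $\omega_{sz}\mathbb E(e^zV-\bar u_s)_\pm/(2w_{sz})$. Then draw $z'$ from $\beta_{s-a}$ weighted by $(e^{z+z'}-\bar u_s)_\pm$. Prefix sums support both operations.

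An accepted point $z+z'$ has the law of $z_\pm$. The positive and negative deviations have equal totals, so a trial is accepted with probability at least $1/12$. Thus $O(\ell)$ trials suffice whp.

*Step 2: matching the CDF.* We construct measures $Q_s\ge0$, with $O(n)$ atoms in total, such that
$$\mathbb EQ_s=\gamma_s,\qquad|Q_s|=m_s,\qquad\sup_x\big|(Q_s-\gamma_s)(-\infty,x]\big|\le3/n.\tag{9}$$
If $m_s<2/n$, put mass $m_s$ on one sample from Step 1.

For the other pieces, fix an integer $M>2r/g$. Give an atom $z$ in cell $a$ the integer key $aM+z/g$. Let $\Theta$ be the sum of the keys of independent draws from $\alpha$ and $\beta$, plus an independent uniform variable on $[0,1)$. Piece $s$ corresponds to $\Theta\in[sM,(s+1)M)$, and within it the position is a nondecreasing function of $\Theta$. The CDF of $\Theta$ is linear between integers, and Lemma A.3 estimates it.

Cut each remaining piece into $\lfloor nm_s\rfloor$ intervals of $\Theta$ with equal target masses. We find all cuts together by binary search on estimates of accuracy $1/(8n)$, ending with linear interpolation. The true CDF at each cut is within $1/(8n)$ of its target. So every interval has mass in $[3/(4n),9/(4n)]$.

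Now take fresh unbiased estimates of accuracy $1/(8n)$ at the cuts, and use exact values at the ends of the pieces. Their differences are positive unbiased estimates of the interval masses, and they sum to $m_s$ in piece $s$. Independently, draw $O(n\ell)$ samples of $\Theta$, which hit every interval whp. Put each interval's estimated mass at the position of its first sample. This gives (9).

*Step 3: making the $u$-moment exact.* Fix a piece $\gamma$ and translate it into $[0,2h]$. Then $u$ ranges over an interval of length at most $7h$. Put $\Delta=21h/n$. By (9), its measure $Q$ satisfies
$$\Big|\int f(u)\,d(Q-\gamma)\Big|\le\Delta\quad\text{for every 1-Lipschitz }f.\tag{10}$$
The functions $(1-ue^{-x})_+$ with $x\ge0$, which define the error, are $1$-Lipschitz.

Let $\mathrm{sp}(\mu)=\min_t\int|u-t|\,d\mu$. By (10), $|\mathrm{sp}(Q)-\mathrm{sp}(\gamma)|\le\Delta$. Run Step 2 three times independently to get $Q,Q',Q''$.

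If $\mathrm{sp}(Q'')\le3\Delta$, then $\int|u-\bar u|\,d\gamma\le2\,\mathrm{sp}(\gamma)\le8\Delta$, and so $\int|u-\bar u|\,dQ\le9\Delta$. Apply Lemma A.1 to $Q$. The resulting sketch has $\int|u-\bar u|\le18\Delta$, so its error is at most $26\Delta$.

Otherwise $\mathrm{sp}(\gamma)>2\Delta$, so $\mathrm{sp}(Q)$ and $\mathrm{sp}(Q')$ always exceed $\Delta$. Split $Q$ at a median into upper and lower parts $Q^\pm$ of equal mass. Set $\Gamma=(Q^+-Q^-)/\mathrm{sp}(Q)$. Then
$$\int d\Gamma=0,\qquad\int u\,d\Gamma=1,\qquad-Q\le\Delta\Gamma\le Q,$$
and $|\int f\,d\Gamma|\le1$ for every $1$-Lipschitz $f$. Let $\phi=\int u\,d(Q-\gamma)$, so that $|\phi|\le\Delta$ and $\mathbb E\phi=0$. Define $\Gamma',\phi'$ from $Q'$ in the same way, and return
$$\tfrac12\big(Q-\phi\Gamma'+Q'-\phi'\Gamma\big).$$
This measure is nonnegative and has the correct mass and $u$-moment. It is unbiased because $\phi$ is independent of $\Gamma'$, and $\phi'$ of $\Gamma$. Its error is at most $2\Delta$. ∎

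### A.3 Proof of Theorem 3.5

*Blocks.* Consider a variable $W$ with smallest median $c$. Its two *tails* consist of the atoms with $\Pr[W\ge z]<\xi$ and those with $\Pr[W\le z]<\xi$. Each has mass below $\xi$. By Markov's inequality for $e^W$ and $e^{-W/\ell}$, the other atoms lie in an interval of length $\Phi(W)+O(\ell^2)$.

Group the remaining atoms $z>c$ by the dyadic ranges of $z-c$ and of $\Pr[W\ge z]$. Both quantities are monotone, so this gives $O(\ell)$ intervals, which we call *blocks*. A block has *type* $(y,p)$ if its outermost atom is $c+y$ and $p=\Pr[W\ge c+y]$. It lies between $c+y/2$ and $c+y$ and has mass at most $2p$.

Treat the atoms $z<c$ symmetrically, with $y<0$. The atom $c$ is a block of type $(0,1/2)$. Binary search finds all the blocks.

*Simple items.* Keep the atom $c$. Cut each other block into $O(n)$ intervals, each of which is a single grid point or has length at most $|y|/(2n)$ and mass at most $p/(2n)$. Take a two-atom sketch of each interval and of each tail.

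At any $x$, at most one of these intervals contributes an error. By Lemma 3.3(b), that error is at most $1/(4n^2)$ times the certified box $(y,p)$, and so at most $\kappa_W(x)/n^2$. The tails add at most $2\xi$.

*Pairs.* Decompose both summands and expand the convolution. For each product involving a tail, convolve independent two-atom sketches of its factors. These products have total mass at most $4\xi$, and hence total error at most $4\xi$.

Now take blocks of types $(y,p)$ and $(y',p')$ with $|y|\ge|y'|$. If $y=0$, their product is a single atom. Suppose $y>0$, the other sign being symmetric. Apply Lemma A.4 to the normalized blocks, with $r=y$ and parameter $\lceil C\ell n+y\rceil$. After restoring the masses, the error is $O(pp'y/(C\ell n)^2)$, and it vanishes outside the open convex hull of the product. Measure positions from the center of the pair.

- If $y'\ge0$, the hull lies in $[0,y+y']$, and the box $(y+y',pp')$ is certified.
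- If $y'<0$, the hull lies in $[y/2+y',y]$, and the boxes $(y,pp'/2)$ and $(y',pp'/2)$ are certified. The hull contains negative points only when $|y'|>y/2$.

In either case the error is $O(\kappa_W(x)/(C\ell n)^2)$. Summing over the $O(\ell^2)$ products gives the error bound when $C$ is large. The time and size bounds follow from $|y|\le\Phi(W)+O(\ell^2)$. ∎

## B Proof of Lemma 3.1

Clip $e^{X_i}$ to $[e^{-\ell},e^\ell]$. Then round it without bias to the two neighboring points of $e^{g\mathbb Z}$, as in [DGKKM22]. Call the result $e^{W_i}$.

**(a)** At grid points $x\in[-\ell,\ell]$, equation (1) gives $H_{W_i}(x)=\delta_i(x)-\delta_i(\ell)$. For such $x<\ell$,
$$\Pr[W_i>x]=\frac{H_{W_i}(x)-H_{W_i}(x+g)}{e^{x+g}-e^x},\qquad\mathbb E[e^{W_i};W_i>x]=H_{W_i}(x)+e^x\Pr[W_i>x].$$
Also $\mathbb Ee^{W_i}=H_{W_i}(-\ell)+e^{-\ell}$.

**(b)** Let $U$ be the product of the $k$ variables $e^{X_i}$, clipped only from above. By (1) and (2), $\mathbb EU=\prod_i(1-\delta_i(\ell))^{k_i}\in[1-\zeta/8,1]$. By (1) again,
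$$\mathbb E(U-e^x)_+\le\delta(x)\le1-\mathbb E\min(U,e^x)\le\mathbb E(U-e^x)_++\zeta/8.$$
Clipping from below increases the product, and raises its mean by at most $(1+e^{-\ell})^k-1\le\zeta/8$. So the fully clipped sum $S'$ satisfies $|H_{S'}-\delta|\le\zeta/8$ and $|\mathbb Ee^{S'}-1|\le\zeta/8$.

Rounding gives $\mathbb E[e^S\mid S']=e^{S'}$ and $|S-S'|\le kg\le\eta/2$. Thus $A=\mathbb Ee^{S'}$, and
$$H_S(x+\eta/2)\le\mathbb E\big[e^S(1-e^{x-S'})_+\big]=H_{S'}(x)\le H_S(x),$$
where the last step is Jensen's inequality.

**(c)** For $v\ge-2\ell$,
$$\ell(e^{-v/\ell}-1)+e^v-1\le O(\ell)\,(e^{v/2}-1)^2.$$
Indeed, the left side is $O(v^2)$ for $|v|\le1$, at most $e^v$ for $v>1$, and at most $e^2\ell$ for $v<-1$. Apply this to $V=W_i-\log\mathbb Ee^{W_i}$, for which $\mathbb Ee^V=1$. We get
$$\Phi(W_i)\le\ell\,(\mathbb Ee^{-V/\ell}-1)\le O(\ell)(1-\mathbb Ee^{V/2})\le O(\ell)\log\frac1{\mathbb Ee^{V/2}}.$$
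Summing over all $k$ copies gives $\Phi(S)\le O(\ell)\log(\sqrt A/\mathbb Ee^{S/2})$. By (b) and (2),
$$\mathbb Ee^{S/2}\ge e^{-\ell/2}\,\mathbb E\min(e^S,e^\ell)=e^{-\ell/2}\big(A-H_S(\ell)\big)\ge\tfrac12e^{-\ell/2}.$$
Hence $\Phi(S)=O(\ell^2)$. ∎

## C Large Privacy Loss

The following bound uses the same kind of input as [GLW21]. It combines their mean correction with multiscale grids like those of [FS26].

**Proposition C.1.** *Assume (2), and let $\Lambda=\log(k\ell/(\eta\zeta))$. Suppose we are given the CDFs of the $Y_i$ and their means conditioned on $|Y_i|\le\ell$. Then (3) can be achieved deterministically in time $bL\Lambda^{O(1)}/\eta$.*

*Proof.* By [GLW21, Lemma 5.2], it suffices that the output can be coupled with the true sum so that they differ by more than $\eta$ with probability at most $\zeta$.

Every PRV satisfies $\Pr[Y>\ell]\le1.2\,\delta_Y(L)$ and $\Pr[Y<-\ell]\le e^{-\ell}$. So conditioning each summand on $|Y_i|\le\ell$ costs at most $\zeta/6$ in total variation. The new sum lies in $[-\ell,\ell]$ with probability at least $1/2$. The Berry–Esseen theorem then forces its variance to be $O(\ell^2)$. Subtract the means, to be restored at the end.

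Put $\theta=c\eta/(\ell\Lambda^3)$ for a small constant $c$. The concentration bounds below hold together with probability at least $1-\zeta/2$.

Partition $[-2\ell,2\ell]$ into $O(\Lambda/\theta)$ intervals, so that the one containing $w$ has length at most $\theta(|w|+1/k)$. Round each summand to its interval's right endpoint and center it again. By Bernstein's inequality, the sum moves by $O(\theta\ell\Lambda)\le\eta/2$. The summands remain $O(\ell)$ in size, with total variance $O(\ell^2)$.

Add them along a binary tree of depth $O(\log k)$, padded so that all leaves have equal depth. By repeated doubling, only $O(b\log k)$ distinct additions are needed. To add $w$ and $w'$, let $2^j$ be the least power of two that is at least $\max(|w|,|w'|,1/k)$. Round both values to $\theta2^j\mathbb Z$, independently and without bias, and add them. The law of the result has $O(\Lambda/\theta)$ atoms, and $O(\Lambda)$ FFTs of length $O(1/\theta)$ compute it exactly.

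Let $\mathbf s_t$ and $\mathbf w_t$ be the vectors of exact and rounded partial sums at level $t$. The entries of $\mathbf s_t$ are independent, and each is $O(\ell\Lambda)$ by Bernstein's inequality. Chernoff's bound for their truncated squares gives $\|\mathbf s_t\|_2=O(\ell\Lambda^{3/2})$.

Given $\mathbf w_t$, the errors made at the next level are independent and centered, and each is at most $4\theta(|w|+|w'|+1/k)$. Applying Hoeffding's inequality to their sum below each node gives
$$\|\mathbf w_t-\mathbf s_t\|_2\le O(\theta\sqrt\Lambda)\sum_{t'<t}\big(\|\mathbf w_{t'}\|_2+1\big).$$
By induction, this is $O(\theta\ell\Lambda^3)\le\eta/2$ at every level, including the root. The time bound follows from $\ell=O(L+\Lambda)$. ∎
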